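\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\U}{\mathcal U}
\newcommand{\bA}{\mathbb A}
\newcommand{\bB}{\mathbb B}
\newcommand{\db}{\bar\partial}
\newcommand{\tb}{\widetilde\beta}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Ric}{Ric}
\newenvironment{stmt}[1]{\par\medskip\noindent\textbf{#1.}\ \itshape}{\par\medskip}

\title[Relative holomorphic $L^2$ torsion]{Complete correspondences and relative holomorphic $L^2$ torsion on compact complex manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a metric independent relative holomorphic $L^2$ torsion for flat Hilbertian bundles which need not be unitary. Carey, Farber and Mathai asserted that, when $\partial\db\omega=0$, the quotient of two torsions is such an invariant once the determinant line bundles are identified. We show that this fails on Riemann surfaces and that no local factor repairs it. On every compact complex manifold we prove that the dependence on the metrics is given, apart from a local factor, by the Kamber--Tondeur forms. A primitive of the difference of these forms therefore determines an invariant. We show that an identification of the determinant line bundles extends canonically to such a primitive in several cases, among them all flat Hilbertian bundles on curves and all finite dimensional flat bundles on K\"ahler manifolds and on compact complex surfaces.
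\end{abstract}

\maketitle

\section*{\S 0. Introduction}

Holomorphic torsion depends on the Hermitian metric used to define it. Ray and Singer \cite{RS} showed that the dependence cancels in the quotient of the torsions of two unitary flat bundles of equal rank. Following Quillen \cite{Q}, one places the torsion in the determinant line of the cohomology. For K\"ahler metrics its variation is then given by the anomaly formula of Bismut, Gillet and Soul\'e \cite{BGS}. Carey, Farber and Mathai \cite{CFM} constructed a torsion $\rho^p_\E(g,h)\in\det H^{p,*}(X,\E)$ for bundles of Hilbertian modules over a finite von Neumann algebra, and extended the theorem of Ray and Singer to these. Their determinant class condition was later removed \cite{BCFM,Su}.

The main theorem of \cite{CFM}, Theorem 6.12, concerns flat bundles $\E,\F$ which are not unitary, together with an isomorphism $\varphi:\det\E\to\det\F$. It asserts that $\rho^p_\E(g,h)\otimes\rho^p_\F(g,k)^{-1}$ is independent of the three metrics, provided that $\varphi(h)=k$ and that $g$ is ``almost K\"ahler'', meaning $\partial\db\omega=0$. In Remarks 6.9 the authors expect that the last condition can be dropped from the underlying Theorem 6.8. (Numbers refer to the arXiv version.)

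These two theorems are not correct as stated. For the trivial bundle $\C^2$ on a Riemann surface, the unimodular metric $\operatorname{diag}(e^f,e^{-f})$ multiplies the torsion by $\exp(-\frac1{8\pi}\int|df|^2)$. Our purpose is to find the invariant which does exist, and to construct it with no condition on $\omega$.

After the preliminaries of \S 1, we study in \S 2 a local closed $2$-form attached to families of Dirac type operators which need not be self-adjoint. In \S 3 we use it to prove our main result (Theorem 3.2). Let $X$ be {\it any} compact complex manifold and $\E$ {\it any} flat Hilbertian bundle, of von Neumann rank $r$. There is a local functional $L^p(g,h)$, equal to zero when $h$ is flat, such that along every path of Hermitian metrics
\[
\Big[\log\big(e^{L^p}\rho^p_\E\otimes(\rho^p_\C)^{-r}\big)\Big]_0^1
=-\int_{[0,1]\times X}\alpha^p\wedge\beta .
\]
Here $\alpha^p$ represents $\operatorname{Td}(X)\ch(\Omega^p_X)$, and $\beta=\beta_0+\beta_1+\cdots$ is the sum of the Kamber--Tondeur forms of $\E$, of degrees $1,3,\dots$. A flat isomorphism $\varphi$ amounts to a primitive of $\beta_0(\E)-\beta_0(\F)$. We call a primitive $\Phi$ of the whole of $\beta(\E)-\beta(\F)$ a {\it complete correspondence}. For bundles of equal rank it determines a relative torsion
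\[
\rho^p_\Phi\in\det H^{p,*}(X,\E)\otimes\det H^{p,*}(X,\F)^{-1}
\]
which is independent of all Hermitian metrics on $X$, $\E$ and $\F$ (Theorem 3.5).

In \S 4 we show that $\varphi$ alone determines $\Phi$, and hence the relative torsion, in the following cases (Theorem 4.2):
\begin{itemize}
\item $X$ is arbitrary, and the bundles have flat Hermitian forms, possibly indefinite;
\item $X$ is K\"ahler, and the bundles have energy minimizing sequences of metrics with $h^{-1}dh$ bounded;
\item $X$ is astheno-K\"ahler, and each bundle is the tensor product of a finite dimensional flat bundle with a unitary flat Hilbertian bundle;
\item $X$ is a Riemann surface, and the bundles are arbitrary.
\end{itemize}
The third case includes all K\"ahler manifolds, all compact complex surfaces and all almost K\"ahler threefolds. For the product of the torsions with exponents $(-1)^pp$, as in \cite{BCOV}, we show that $\varphi$ suffices for arbitrary flat Hilbertian bundles on K\"ahler manifolds of every dimension. We do not know whether $\varphi$ alone suffices for all $X$, $\E$, $\F$ and $p$; see 5.4. In \S 5 we give the counterexample, and prove that the term involving $\beta_1$ cannot be replaced by a local one (Theorem 5.3).

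For K\"ahler metrics and finite dimensional bundles, Theorem 3.2 is another form of the anomaly formula of \cite{BGS}. The closest earlier invariant for non-unitary bundles is that of Cappell and Miller \cite{CM}. It is defined for finite dimensional bundles and involves a second cohomology besides $H^{p,*}(X,\E)$. Their non-self-adjoint operator is one of the five operators in our proof. Chern--Simons lines of flat bundles on curves are studied in \cite{EFW}. The vanishing of the classes of $\beta_j$, $j\ge1$, for finite dimensional bundles is due to Reznikov \cite{Re} on K\"ahler manifolds and to Pan, Zhang and Zhang \cite{PZZ} on astheno-K\"ahler manifolds. Korman \cite{K} observed that the harmonic metric of a semisimple bundle gives a natural primitive. We extend his observation to bundles which have no harmonic metric, using the heat flow of \cite{Co,Do} and the Siu--Sampson identity \cite{Sa}. Harmonic metrics with $C^*$-algebra coefficients are considered in \cite{Pr}.

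\section*{\S 1. Preliminaries}

We fix notation and recall the one property of the torsion that we need.

\subsection*{1.1. Conventions}
Let $X$ be a compact connected complex manifold of dimension $n\ge1$, let $0\le p\le n$, and put $I=[0,1]$. Let $\mathcal A$ be a von Neumann algebra with a finite, normal, faithful trace. A flat Hilbertian bundle $(\E,\nabla)$ is given by a representation of $\pi_1X$ by invertible elements of the commutant $\mathcal B$ of a nonzero finitely generated Hilbertian $\mathcal A$-module \cite[\S\S1--2]{CFM}. We write $\Tr$ for the canonical trace on $\mathcal B$ and call $r=\Tr1$ the {\it rank} of $\E$.

Endomorphisms are $\mathcal A$-linear and smooth in the operator norm. In a flat trivialization, a Hermitian metric is a function $h$ with positive invertible values in $\mathcal B$. Given $h$, we write $\|a\|$ for the operator norm, $|a|=(\Tr a^*a)^{1/2}$, and $\|a\|_2$ for the $L^2$ norm of $|a|$ over $X$.

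All determinant lines are real and oriented. Thus their real powers make sense, as does $[\log\rho]_0^1=\log(\rho_1/\rho_0)$ for positive elements.

\subsection*{1.2. The torsion}
Let $g$ and $h$ be Hermitian metrics on $X$ and $\E$. If $\E$ is of determinant class, $\rho^p_\E(g,h)\in\det H^{p,*}(X,\E)$ is defined in \cite[4.2]{CFM}. In general $\det H^{p,*}$ denotes the determinant line of the extended $L^2$ cohomology \cite{BCFM}, and the torsion is that of \cite{Su}. We write $\rho^p_\C(g)$ for the ordinary torsion of the trivial line bundle.

For a path $(g_u,h_u)$, define bundle endomorphisms $A_u$ of $\Lambda^{p,*}T^*X\otimes\E$ by the relation $(\cdot,\cdot)_u=(A_u\cdot,\cdot)_0$ between the $L^2$ products. Put $Z_u=A_u^{-1}\dot A_u$. The variation formula (\cite[Propositions 4.6 and 4.7]{CFM}, and \cite{Su} in general) is
\[
\frac{d}{du}\log\rho^p_\E(g_u,h_u)=-\frac12\CT\Str\big(Z_ue^{-t\square_u}\big).\tag{1}
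\]
Here $\Str$ is the von Neumann trace, graded by the antiholomorphic degree $q$, and $\CT$ is the constant term as $t\to0$. The sign can be checked by multiplying $h$ by a constant.

\subsection*{1.3. The Kamber--Tondeur forms}
Put $\psi=\frac12h^{-1}dh$ in flat trivializations. This is a global $1$-form with self-adjoint values. The connection $\nabla^*=\nabla+2\psi=h^{-1}\circ d\circ h$ is flat. The connection $D=\nabla+\psi$ is unitary and satisfies
\[
D\psi=0,\qquad D^2=-\psi^2 .\tag{2}
\]
Hence the forms
\[
\beta_j(h)=\frac{j!}{(2j+1)!}\Big(\frac2{\pi i}\Big)^j\Tr\psi^{2j+1},\qquad \beta=\sum_{j\ge0}\beta_j,
\]
are real and closed (cf.\ \cite{BL}).

A path $h_u$ is a metric on the pullback of $\E$ to $I\times X$, so it defines $\beta$ there. Put $\sigma=\frac12h^{-1}\dot h$. Integration over $I$ gives
\[
\tb_j(h_0,h_1)=\frac{j!}{(2j)!}\Big(\frac2{\pi i}\Big)^j\int_0^1\Tr(\sigma\psi^{2j})\,du,
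\qquad d\tb_j=\beta_j(h_1)-\beta_j(h_0).\tag{3}
\]
The metrics form a convex set. By Stokes' theorem, $\tb_j$ modulo exact forms depends only on the end points, and it is additive under composition of paths. For $j\ge1$ the trace property gives
\[
\Tr(\sigma\psi^{2j})=\tfrac12\Tr\big([\sigma,\psi]\psi^{2j-1}\big).\tag{4}
\]

\section*{\S 2. A local $2$-form for families of Dirac type operators}

In this section we express (1) as a transgression between two superconnections, and find rules for computing such transgressions.

\subsection*{2.1. Admissible superconnections}
Let $W=\Lambda^{p,*}T^*X$, graded by the parity of $q$. Let $\delta_g$ be the adjoint of $\db$ on $\Omega^{p,*}(X)$, and put $P_g=\sqrt2(\db+\delta_g)$. The symbol of $P_g$ is a Clifford multiplication $\mathrm{cl}_g$ on $W$.

Let $g_s$ be a family of Hermitian metrics parametrized by a compact manifold with corners $S$. A superconnection $\bA=d_S+a+P$ is {\it admissible} if
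\begin{itemize}
\item $a$ is a $1$-form on $S$ with values in the even endomorphisms of $W\otimes\E$;
\item $P_s$ is a smooth family of odd first order $\mathcal A$-linear differential operators on $W\otimes\E$ with symbol $\mathrm{cl}_{g_s}\otimes1$.
\end{itemize}
These superconnections form an affine space.

For each $s$, the operator $\bA^2$ on $\Lambda T^*_sS\otimes W\otimes\E$ has order two and scalar leading symbol $|\xi|^2$. The construction of the heat kernel of such an operator in \cite[Chapter 2]{BGV} uses only algebraic operations and norm estimates on the coefficients, and does not require self-adjointness. It therefore applies to matrices over $\mathcal B$. Thus $\Str e^{-t\bA^2}$ has an expansion in integral powers of $t$, uniformly on $S$.

The coefficients are {\it local} in the following sense. In coordinates and a trivialization, their densities are traces of noncommutative polynomials in the $\mathcal B$-valued coefficients of $\bA$ and their derivatives. The polynomials depend on the jet of $g_s$ and not on $\mathcal B$. We define
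\[
\kappa(\bA)=-\big(\text{coefficient of $t$ in the $2$-form component of }\Str e^{-t\bA^2}\big).
\]
The supertrace vanishes on supercommutators of differential operators with smoothing operators. Hence $d_S\Str e^{-t\bA^2}=\Str[\bA,e^{-t\bA^2}]=0$, and $\kappa(\bA)$ is a closed $2$-form on $S$. It is compatible with pullback.

For $\bA,\bA'$ admissible over $I$ for the same path $g_u$, put
\[
\cs(\bA,\bA')=\int_{I\times I}\kappa\big(d_v+(1-v)\bA+v\bA'\big),
\]
with the orientation $dv\wedge du$. For three operators with symbol $\mathrm{cl}_g\otimes1$, let $\ell(P,P',P'')$ be the integral of $\kappa$ over the oriented affine triangle with these vertices, with $a=0$. It is local, and it vanishes when two vertices coincide.

\begin{stmt}{2.2. Lemma}
{\rm(a)} $\cs(\bA,\bA'')=\cs(\bA,\bA')+\cs(\bA',\bA'')+\big[\ell(P_u,P'_u,P''_u)\big]_0^1$.

{\rm(b)} $\cs(\bA,\bA+Z\,du)=\int_0^1\CT\Str(Z_ue^{-tP_u^2})\,du$.

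{\rm(c)} Let $\epsilon=\pm1$, and define the weight to be the form degree on $S$ plus $\epsilon q$. Suppose that $\bA=\mathbb F+N$, where $\mathbb F$ has weight $1$, $N$ has weight $-1$, and $\mathbb F^2=0$. Then $\kappa(\bA)=0$.
\end{stmt}

\begin{proof}
Part (a) is Stokes' theorem on the product of a triangle with $I$.

In (b), the only term of the square which contains $dv$ is $Z\,dv\wedge du$. So the $2$-form component of the heat supertrace is $-t\Str(Ze^{-tP^2})\,dv\wedge du$.

Part (c) is a version of Bott's vanishing argument. The operator $\bA^2=[\mathbb F,N]+N^2$ does not increase the weight, so neither does $e^{-t\bA^2}$. The $2$-form component of the latter therefore lowers $\epsilon q$ by at least two, and its supertrace is zero.
\end{proof}

\subsection*{2.3. The Bismut superconnection}
On $S\times X$, give the real tangent bundle $TX$ the Levi-Civita connection along $X$, and give $T^{1,0}X$ the Chern connection along $X$. Along $S$ use $d_S+\frac12g^{-1}d_Sg$ on both. Put
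\[
\alpha^p=\widehat A(TX)\,e^{c_1(T^{1,0}X)/2}\,\ch(\Lambda^{p,0}T^*X).\tag{5}
\]
This is a real closed form on $S\times X$. For a single metric we write $\alpha^p(g)$.

Locally $W$ is the tensor product of the spinor bundle with $(\det T^{1,0}X)^{1/2}\otimes\Lambda^{p,0}T^*X$, so these connections define a Clifford connection on $W$. Let $P^L_g$ be its Dirac operator and $\bB$ its Bismut superconnection \cite[Chapter 10]{BGV}. As the fibration is a product, $\bB$ has no term of degree two, and it is admissible for the trivial line bundle.

Let $\nabla'$ be a connection on the pullback of $\E$ to $S\times X$, given locally by $d+\Gamma_S+\sum\Gamma_i\,dx^i$. We define the admissible superconnection $\bB\otimes\nabla'$ locally as $\bB+\Gamma_S+\sum\mathrm{cl}(dx^i)\otimes\Gamma_i$.

\begin{stmt}{2.4. Proposition}
For every such connection, unitary or not, $\kappa(\bB\otimes\nabla')$ is the $2$-form component of
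\[
-2\pi i\int_X\alpha^p\wedge\Tr\exp\big(-\nabla'^2/2\pi i\big).
\]
\end{stmt}

\begin{proof}
For admissible $\bA$ put $\bA_t=d_S+a+\sqrt tP$. The $2$-form component of $\Str e^{-t\bA^2}$ is $t$ times that of $\Str e^{-\bA_t^2}$. So for unitary connections on finite dimensional bundles the assertion is Bismut's local families index theorem \cite{B}, \cite[\S10.3]{BGV}, which holds pointwise on $X$.

In general, fix a point of $S\times X$. By locality, each component of the difference of the two densities there has the form $\Tr Q(x_1,\dots,x_m)$. The $x_i$ are Taylor coefficients of the connection form, and $Q$ is a noncommutative polynomial over $\C$ which does not depend on $\mathcal B$. We have seen that $\Tr Q$ vanishes on all skew-Hermitian matrices of every size. Hence it vanishes on all complex matrices.

Such a polynomial is a sum of commutators. Indeed, polarization reduces this to a multilinear polynomial of degree $k$. Substituting the matrix units $e_{12},e_{23},\dots,e_{k1}$ in all orders shows that the coefficients in each cyclic class of monomials add up to zero. It follows that $\Tr Q=0$ on $\mathcal B$.
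\end{proof}

\section*{\S 3. Metric variation and complete correspondences}

We now determine the dependence of the torsion on arbitrary Hermitian metrics, and deduce the existence of the relative torsion.

\subsection*{3.1. Definition}
Given $(g,h)$, define five global operators on $W\otimes\E$ by their expressions in flat trivializations:
\begin{gather*}
P_0=\sqrt2(\db+h^{-1}\delta_gh),\qquad P_1=P_g,\qquad P_2=P^L_g,\\
P_3=h^{-1}P^L_gh,\qquad P_4=h^{-1}P_gh .
\end{gather*}
They have the same symbol, and $P_0^2=2\square$. The {\it local term} is
\[
L^p(g,h)=\frac12\operatorname{Re}\sum_{i=1}^3\ell(P_0,P_i,P_{i+1}).
\]
If $h$ is flat, then $P_0=P_1=P_4$ and $P_2=P_3$, so $L^p(g,h)=0$.

\begin{stmt}{3.2. Theorem}
Let $\E$ be a flat Hilbertian bundle of rank $r$ on a compact complex manifold $X$. For every smooth path $(g_u,h_u)$ of Hermitian metrics,
\[
\Big[\log\Big(e^{L^p(g_u,h_u)}\rho^p_\E(g_u,h_u)\otimes\rho^p_\C(g_u)^{-r}\Big)\Big]_0^1
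=-\int_{I\times X}\alpha^p\wedge\beta .\tag{6}
\]
\end{stmt}

\begin{proof}
Let $Z^g$ be the endomorphism of 1.2 for the trivial line bundle, so that $Z=Z^g+h^{-1}\dot h$. Put $\bB_0=d_u+P_g$ and $\bB_1=\bB_0+Z^gdu$. Define six admissible superconnections over $I$, again in flat trivializations:
\begin{gather*}
\bA_0=d_u+P_0,\qquad \bA_1=\bB_0,\qquad \bA_2=\bB,\\
\bA_3=h^{-1}\bB h,\qquad \bA_4=h^{-1}\bB_1h,\qquad \bA_5=\bA_0+Z\,du .
\end{gather*}
Their components of degree zero are $P_0,\dots,P_4,P_0$. By (1) and Lemma 2.2(b), $\cs(\bA_0,\bA_5)=-2[\log\rho^p_\E]_0^1$. Four applications of Lemma 2.2(a) give
\[
-2\big[\log\rho^p_\E+L^p\big]_0^1=\operatorname{Re}\sum_{i=0}^4\cs(\bA_i,\bA_{i+1}).\tag{7}
\]
We evaluate the five terms, with $S=I\times I$.

{\it The terms $i=0$ and $i=4$ vanish.} The superconnection joining $\bA_0$ to $\bA_1$ is the sum of
\[
\mathbb F=d_S+\sqrt2\,\db\quad\text{and}\quad N=\sqrt2\big((1-v)h^{-1}\delta_gh+v\delta_g\big).
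\]
So Lemma 2.2(c) applies with $\epsilon=1$. The adjoint of $\db$ for $(g_u,h_u)$ is $h_u^{-1}\delta_{g_u}h_u=A_u^{-1}\db^*_0A_u$. Hence the superconnection joining $\bA_4$ to $\bA_5$ is the sum of
\[
\mathbb F=A_u^{-1}\big(d_S+\sqrt2\,\db^*_0\big)A_u\quad\text{and}\quad N=\sqrt2\big((1-v)h^{-1}\db h+v\db\big).
\]
Here Lemma 2.2(c) applies with $\epsilon=-1$.

{\it The terms $i=1$ and $i=3$ reduce to the trivial bundle.} Locally on $X$ the superconnections concerned are scalar ones tensored with $1\in\mathcal B$, up to conjugation by $h$. By locality the two terms add up to $r\cs(\bB_0,\bB)+r\cs(\bB,\bB_1)$. Since $\ell(P_g,P^L_g,P_g)=0$, this equals
\[
r\cs(\bB_0,\bB_1)=-2r[\log\rho^p_\C]_0^1 .
\]

{\it The term $i=2$.} The joining superconnection is $\bB\otimes(\nabla+2v\psi)$, where $\psi$ is formed on $I\times X$. The curvature of $\nabla+2v\psi$ is $2\,dv\wedge\psi-4v(1-v)\psi^2$. We have $\int_0^1v^j(1-v)^jdv=j!^2/(2j+1)!$, so Proposition 2.4 gives
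\[
\cs(\bA_2,\bA_3)=2\int_{I\times X}\alpha^p\wedge\int_0^1\Tr\Big(\psi\exp\frac{2v(1-v)\psi^2}{\pi i}\Big)dv
=2\int_{I\times X}\alpha^p\wedge\beta .
\]
Substituting these values in (7) proves (6).
\end{proof}

\subsection*{3.3. Remark}
Let $\Lambda^p(\E)$ be the real vector space generated by symbols $[g,h]$, subject to the relations
\[
[g_1,h_1]=\exp\Big(-\int_{I\times X}\alpha^p\wedge\beta\Big)[g_0,h_0].
\]
The integral does not depend on the path, so $\Lambda^p(\E)$ is an oriented line. It is defined by Chern--Weil theory alone. When $X$ is a point, the same definition gives the determinant line of \cite[1.7]{CFM}. Theorem 3.2 says that $[g,h]\otimes\rho^p_\C(g)^r\mapsto e^{L^p(g,h)}\rho^p_\E(g,h)$ is an isomorphism
\[
\Lambda^p(\E)\otimes\det H^{p,*}(X,\C)^{r}\ \cong\ \det H^{p,*}(X,\E)\tag{8}
\]
which involves no choices. This requires no hypothesis on $X$ or on $\E$.

\subsection*{3.4. Definition}
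A {\it complete correspondence} between flat Hilbertian bundles $\E$ and $\F$ is a rule which assigns to metrics $h$ on $\E$ and $k$ on $\F$ a real even form $\Phi(h,k)=\sum\Phi_j(h,k)$, modulo exact forms, such that
\[
d\Phi(h,k)=\beta(h)-\beta(k),\qquad \Phi(h',k')-\Phi(h,k)=\tb(h,h')-\tb(k,k').
\]
Here $\Phi_j$ has degree $2j$. A complete correspondence is determined by its value at one pair of metrics. It exists if and only if $\beta(h)$ and $\beta(k)$ are cohomologous.

As a section of the flat line bundle $\det\E$ of \cite[6.3]{CFM}, the metric $h$ has logarithmic derivative $-\beta_0(h)$. So the formula $\varphi(h)=e^{-\Phi_0(h,k)}k$ identifies the possible components $\Phi_0$ with the flat, orientation preserving isomorphisms $\varphi:\det\E\to\det\F$.

\begin{stmt}{3.5. Theorem}
Let $\E$ and $\F$ be flat Hilbertian bundles of equal rank on a compact complex manifold $X$, and let $\Phi$ be a complete correspondence between them. Then
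\[
\rho^p_\Phi=\exp\Big(L^p(g,h)-L^p(g,k)+\int_X\alpha^p(g)\wedge\Phi(h,k)\Big)\,
\rho^p_\E(g,h)\otimes\rho^p_\F(g,k)^{-1}\tag{9}
\]
does not depend on the Hermitian metrics $g$, $h$ and $k$.
\end{stmt}

\begin{proof}
Subtract (6) for $\F$ from (6) for $\E$. The factors $\rho^p_\C$ cancel. If $g$ is constant, the right side becomes $-\int_X\alpha^p(g)\wedge(\tb(h_0,h_1)-\tb(k_0,k_1))$. If $h$ and $k$ are constant, it becomes $-\int_{I\times X}d(\alpha^p\wedge\Phi)$. In both cases it equals $-[\int_X\alpha^p\wedge\Phi]_0^1$.
\end{proof}

\section*{\S 4. Canonical correspondences}

In this section we construct the components $\Phi_j$, $j\ge1$, from the flat bundles and the complex structure. The main tool is an estimate for $\tb_j(h_0,h_1)$ which does not involve the distance from $h_0$ to $h_1$.

\subsection*{4.1. Definitions}
A {\it primitive} of $\beta_j$ on $\E$ assigns to each metric a real $2j$-form $\Psi_j(h)$, modulo exact forms, with
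\[
d\Psi_j(h)=\beta_j(h),\qquad \Psi_j(h')-\Psi_j(h)=\tb_j(h,h').
\]
Given $g$, put
\[
E(h)=\int_X|\psi|^2\,d\mathrm{vol}_g,\qquad R(h)=\sup_{v\in TX,\ |v|=1}\|\psi(v)\| .
\]
A sequence $h_m$ is {\it minimizing} if $E(h_m)\to\inf E$. A flat Hilbertian bundle on a K\"ahler manifold is {\it tame} if it has a minimizing sequence on which $R$ is bounded. By Proposition 4.7 this does not depend on the K\"ahler metric.

The manifold $X$ is {\it astheno-K\"ahler} \cite{JY} if $n\le2$ or if some Hermitian metric satisfies $\partial\db\omega^{n-2}=0$.

\begin{stmt}{4.2. Theorem}
Let $\E$ and $\F$ be flat Hilbertian bundles of equal rank on $X$, and let $\varphi:\det\E\to\det\F$ be a flat, orientation preserving isomorphism.

{\rm(1)} Suppose that for each of the two bundles one of the following holds:
\begin{itemize}
\item[(a)] it has a flat nondegenerate Hermitian form, not necessarily definite;
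\item[(b)] $X$ is K\"ahler and the bundle is tame;
\item[(c)] $X$ is astheno-K\"ahler and the bundle is given as $V\otimes\U$, where $V$ is any finite dimensional flat bundle and $\U$ is a unitary flat Hilbertian bundle;
\item[(d)] $n=1$.
\end{itemize}
Then $\varphi$ extends canonically to a complete correspondence. Hence {\rm(9)} defines, for each $p$, a relative torsion $\rho^p_\varphi$ which is independent of all Hermitian metrics on $X$, $\E$ and $\F$.

{\rm(2)} If $X$ is K\"ahler, then for arbitrary $\E$ and $\F$ the isomorphism $\varphi$ determines a relative torsion in
\[
\bigotimes_{p=0}^n\Big(\det H^{p,*}(X,\E)\otimes\det H^{p,*}(X,\F)^{-1}\Big)^{(-1)^pp}
\]
which is independent of all Hermitian metrics on $X$, $\E$ and $\F$.
\end{stmt}

The constructions do not depend on the Hermitian form in (a), nor on the K\"ahler or astheno-K\"ahler metric. In (c) the decomposition is part of the data. On a K\"ahler manifold they agree whenever several apply. For flat metrics with $\varphi(h)=k$ the exponential factor in (9) is $1$, and we recover the invariant of \cite[Theorem 5.5]{CFM}. The proof occupies the rest of the section.

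\begin{stmt}{4.3. Proposition}
Let $g$ be any Hermitian metric. Let $h_u=h_0e^{2u\sigma}$ be the geodesic from $h_0$ to $h_1$. Put $E_u=E(h_u)$ and $R=\max(R(h_0),R(h_1))$. Then $E_u$ is convex. For $j\ge1$ the form {\rm(3)} of this path satisfies
\[
\|\tb_j(h_0,h_1)\|_{L^1}\le CR^{2j-2}(E_0+E_1)^{1/2}(E_0+E_1-2E_{1/2})^{1/2},\tag{10}
\]
where $C$ depends only on $n$.
\end{stmt}

\begin{proof}
Identify $(\E,h_u)$ with $(\E,h_0)$ by $D$-parallel transport in $u$, and denote derivatives in $u$ by dots. Then $\sigma$ is constant, and (2) on $I\times X$ gives
\[
\dot\psi=D\sigma,\qquad \ddot\psi=[\sigma,[\sigma,\psi]].
\]
Fix a point of $X$ and put $e(u)=|\psi_u|^2$. Then
\[
\ddot e=2|\dot\psi|^2+2|[\sigma,\psi]|^2\ge0 .
\]
For a unit vector $v$, the function $e^{is\sigma}\psi_u(v)e^{-is\sigma}$ is bounded and harmonic on the strip $(u,s)\in I\times\mathbb R$. Apply states and the maximum principle for a strip. This gives $\|\psi_u(v)\|\le R$, an infinitesimal form of the convexity theorem of \cite{CPR}.

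Let $y(u)=\Tr(\sigma\psi^{2j})$. Differentiating $\psi^{2j}=(\psi^2)^j$ and using the trace property, we get
\[
\dot y=\sum_{a+b=j-1}\Tr\big([\sigma,\psi]\,\psi^{2a}\,\dot\psi\,\psi^{2b}\big).
\]
Together with (4), this shows that
\[
|y|\le CR^{2j-2}(e\,\ddot e)^{1/2},\qquad |\dot y|\le CR^{2j-2}\ddot e .
\]
Put
\[
\eta=e(0)+e(1)-2e(\tfrac12)=\int_0^1\min(u,1-u)\,\ddot e\,du .
\]
There is $u_0\in[\frac14,\frac34]$ with $\ddot e(u_0)\le8\eta$. We have
\[
\int_0^1y\,du=y(u_0)-\int_0^{u_0}u\,\dot y\,du+\int_{u_0}^1(1-u)\,\dot y\,du .
\]
The weights in the last two integrals are at most $3\min(u,1-u)$. Both $e(u_0)$ and $\eta$ are at most $e(0)+e(1)$. Hence
\[
\Big|\int_0^1y\,du\Big|\le CR^{2j-2}\big(e(0)+e(1)\big)^{1/2}\eta^{1/2}.
\]
Integration over $X$ and the Cauchy--Schwarz inequality give (10).
\end{proof}

\begin{stmt}{4.4. Proposition}
Let $\E$ have a flat nondegenerate Hermitian form, given in flat trivializations by a constant invertible self-adjoint $Q\in\mathcal B$. Put $h^\dagger=Qh^{-1}Q$. For $j\ge1$, the formula $\Psi_j(h)=\frac12\tb_j(h^\dagger,h)$ defines a primitive which does not depend on $Q$.
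\end{stmt}

\begin{proof}
The map $U=Q^{-1}h$ is an isometry from $(\E,h)$ to $(\E,h^\dagger)$, and $\psi(h^\dagger)=-U\psi(h)U^{-1}$. So the involution $\dagger$ preserves $E$ and $R$, and changes the signs of $\beta_j$ and $\tb_j$. It follows that $\Psi_j$ is a primitive, and the only one with $\Psi_j(h^\dagger)=-\Psi_j(h)$.

A second form gives a primitive $\Psi_j+\xi$, where $\xi\in H^{2j}(X,\mathbb R)$. Let $T$ be the first involution followed by the second. Then $\Psi_j(Th)=\Psi_j(h)-2\xi$, so $\tb_j(h,T^mh)=-2m\xi$. By (10), the left side has representatives which are bounded in $L^1$ as $m\to\infty$. Therefore $\xi=0$.
\end{proof}

In the other cases the primitive will be a limit.

\begin{stmt}{4.5. Lemma}
Suppose that $\beta_j(h_m)\to0$ as currents, and that $\int_X\gamma\wedge\tb_j(h_m,h_{m'})\to0$ as $m,m'\to\infty$ for every closed form $\gamma$. Then there is a unique primitive with
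\[
\int_X\gamma\wedge\Psi_j(h)=\lim_m\int_X\gamma\wedge\tb_j(h_m,h)\qquad\text{for all closed }\gamma .
\]
\end{stmt}

\begin{proof}
The class of $\beta_j(h)$ equals that of every $\beta_j(h_m)$, so it is zero. Write $\beta_j(h)=d\chi$. The functional $\gamma\mapsto\lim\int\gamma\wedge(\tb_j(h_m,h)-\chi)$ on closed forms vanishes on exact forms. By Poincar\'e duality it is represented by a closed form $\chi'$, and we take $\Psi_j(h)=\chi+\chi'$. A form is exact if its integrals against all closed forms vanish. This gives uniqueness and the rule for changing $h$.
\end{proof}

Let $e_i$ be a local orthonormal frame of $TX$. Put $\psi_i=\psi(e_i)$ and $K=\sum(D_{e_i}\psi)(e_i)$, using the Levi-Civita connection on $TX$. Since $\dot\psi=D\sigma$, every path of metrics on $\E$ satisfies
\[
\dot E=-2\int_X\Tr(\sigma K)\,d\mathrm{vol}_g.\tag{11}
\]

\begin{stmt}{4.6. Proposition}
For every initial metric, the equation $\frac12h^{-1}\dot h=K$ has a smooth solution for all $t\ge0$, and $E(h_t)\to\inf E$. If $\Ric_g\ge\lambda$, then $R(h_t)\le e^{-\lambda t}R(h_0)$.
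\end{stmt}

\begin{proof}
In flat trivializations the equation is
\[
\dot h=\Delta h-\sum(e_ih)\,h^{-1}(e_ih),\qquad \Delta=\operatorname{div}\operatorname{grad}.
\]
It is a semilinear equation in the flat Banach bundle of Hermitian forms. Its linear part is locally the scalar heat operator, whose H\"older estimates hold for functions with values in any Banach space. The usual contraction argument gives a smooth solution, which continues as long as $h$, $h^{-1}$ and $dh$ stay bounded in operator norm. So it suffices to bound $K$ and $\psi$ on finite intervals.

Use $D$-parallel transport in $t$, and let $\Delta_D=\sum D^2_{e_i,e_i}$. From $\dot\psi=DK$ and (2) we get
\[
\dot\psi=\Delta_D\psi-\sum[\psi_i,[\psi_i,\psi]]-\psi\circ\Ric,\qquad
\dot K=\Delta_DK-\sum[\psi_i,[\psi_i,K]].
\]
Suppose that $a,b$ are self-adjoint, that $a\le\mu$ for a real number $\mu$, and that $\phi$ is a state with $\phi(a)=\mu$. By the Cauchy--Schwarz inequality, $\phi$ vanishes on all left and right multiples of $\mu-a$. Thus
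\[
\phi([b,[b,a]])=2\phi\big(b(\mu-a)b\big)\ge0.\tag{12}
\]
Now $R(h_t)$ is the maximum of $\phi(\psi(v))$ over the compact space of unit vectors $v\in T_xX$ and states $\phi$ of $\operatorname{End}_{\mathcal A}\E_x$. At a maximum, parallel transport of $v$ and $\phi$ along geodesics shows that $\phi((\Delta_D\psi)(v))\le0$. Also $\phi\circ\psi=R\langle v,\cdot\rangle$ there. With (12) this gives $\phi(\dot\psi(v))\le-\lambda R$ at every maximum. Hence the upper right derivative of $R(h_t)$ is at most $-\lambda R(h_t)$, which proves the bound on $R$. The same argument for $\pm K$ shows that $\sup\|K\|$ does not increase. So the solution exists for all time.

Finally fix a metric $k$, and write $k=h_te^{2\sigma_t}$. Differentiating $\Tr\log^2(h_t^{-1}k)$, we obtain
\[
\frac d{dt}\int_X\Tr\sigma_t^2=-2\int_X\Tr(\sigma_tK)\le E(k)-E(h_t).\tag{13}
\]
The inequality follows from (11) and the convexity of $E$ on the geodesic from $h_t$ to $k$. Since $\int\Tr\sigma_t^2\ge0$ and $E(h_t)$ decreases, we conclude that $\lim E(h_t)\le E(k)$.
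\end{proof}

In particular, a bundle with a harmonic metric ($K=0$) is tame, and every bundle is tame if $X$ has a K\"ahler metric with $\Ric\ge0$.

\begin{stmt}{4.7. Proposition}
All K\"ahler metrics on $X$ have the same minimizing sequences. Every minimizing sequence satisfies the hypotheses of Lemma 4.5 for $j=1$. If $R$ is bounded on it, it satisfies them for all $j\ge1$. The resulting primitives do not depend on the sequence.
\end{stmt}

\begin{proof}
Write $\psi=\theta+\theta^*$ and $D=D'+D''$ according to type, with $\theta$ of type $(1,0)$. The form $G=D''\theta$ does not involve $g$. For a K\"ahler metric, $K=-2i\Lambda G$. By (2),
\[
D'\theta=0,\qquad D'\theta^*=G^*=-G,\qquad D'G=\theta^2\theta^*-\theta^*\theta^2 .
\]
Hence
\[
\partial\db\Tr(\theta\wedge\theta^*)=\Tr(G\wedge G^*)-2\Tr\big(\theta^2\wedge(\theta^2)^*\big).
\]
Multiply by $\omega^{n-2}$, integrate, and use the Hodge--Riemann relations. This gives the Siu--Sampson identity
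\[
\|G\|_2^2+2\|\theta^2\|_2^2=\|\Lambda G\|_2^2=\tfrac14\|K\|_2^2,\tag{14}
\]
which is trivially true for $n=1$.

Let $g,g'$ be K\"ahler metrics with $(1+\varepsilon)^{-1}g\le g'\le(1+\varepsilon)g$, where $\varepsilon\le1$. Pointwise,
\[
|K_g\,d\mathrm{vol}_g-K_{g'}\,d\mathrm{vol}_{g'}|\le C\varepsilon\,|G|_{g'}\,d\mathrm{vol}_{g'} .
\]
If $\varepsilon$ is below a bound depending only on $n$, then (11) and (14) show that $\dot E_g\le\frac12\dot E_{g'}$ along the heat flow of $g'$. Integrating and using Proposition 4.6, we find for every $h$
\[
E_{g'}(h)-\inf E_{g'}\le2\big(E_g(h)-\inf E_g\big).
\]
Any two K\"ahler metrics are joined by a segment of K\"ahler metrics, so the first assertion follows.

Let $h_m$ and $h'_m$ be minimizing sequences, with $R$ bounded if $j\ge2$. Since $E_{1/2}\ge\inf E$, estimate (10) gives $\tb_j(h_m,h'_{m'})\to0$ in $L^1$. This proves the second hypothesis of Lemma 4.5, and shows that the limits there do not depend on the sequence. It also shows that $\beta_j(h_m)-\beta_j(h'_m)\to0$ as currents.

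It remains to find one such sequence with $\beta_j(h'_m)\to0$. Start the heat flow at $h_m$. By (11), at some time $t_m\le1$ it reaches a metric $h'_m$ with $2\|K\|_2^2\le E(h_m)-\inf E$. The sequence $h'_m$ is minimizing, and $R(h'_m)\le CR(h_m)$. By (14), $\|\theta^2\|_2\to0$ along it. Every cyclic word in $\theta,\theta^*$ of odd length at least three has two equal neighbours. Therefore
\[
\|\beta_j\|_{L^1}\le CR^{2j-2}\,\|\theta^2\|_2\,\|\psi\|_2,\tag{15}
\]
and this tends to zero along $h'_m$.
\end{proof}

\begin{stmt}{4.8. Proposition}
In case {\rm(c)} of Theorem 4.2 there is a primitive of $\beta_j$ on $V\otimes\U$, for each $j\ge1$, which depends only on the complex manifold $X$ and on $V$ and $\U$. If $X$ is K\"ahler, then $V\otimes\U$ is tame and this is the primitive of Proposition 4.7.
\end{stmt}

\begin{proof}
We use \cite[Theorem 1.1]{PZZ}; see also \cite{L}. On a compact astheno-K\"ahler manifold, an irreducible finite dimensional flat bundle has a metric for which $\theta^2=0$ and $G$ is a scalar valued form times the identity. This metric is unique up to multiplication by a positive function. Note that the two conditions do not involve a metric on $X$. By (15), such a metric has $\beta_j=0$ for $j\ge1$.

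Choose a Jordan--H\"older filtration $0=V_0\subset\dots\subset V_l=V$ by flat subbundles, a smooth splitting $V=\bigoplus V^a$ of it, and metrics $k_a$ as above on $V^a\cong V_a/V_{a-1}$. Then $\nabla=\bigoplus\nabla^a+N$, where $N$ strictly lowers $a$. For real $m\ge0$ put $h_m=\bigoplus e^{2ma}k_a$. After the evident isometry from $h_m$ to $h_0$,
\[
\psi(h_m)=\bigoplus\psi(k_a)+O(e^{-m})\quad\text{in }C^1.\tag{16}
\]
So $\beta_j(h_m)\to0$. Along the path $h_m$ the endomorphism $\sigma$ is the scalar $a$ on $V^a$, so $[\sigma,\psi]=O(e^{-m})$. By (3) and (4), Lemma 4.5 applies.

To compare different choices, we join the two metrics $h_m$ by a path along which $\psi$ is bounded and $[\sigma,\psi]\to0$ uniformly as $m\to\infty$. By (4) the two primitives are then equal.

A change of the conformal factors of the $k_a$ is made with $\sigma$ bounded and scalar on each $V^a$. Then $[\sigma,\psi]=O(e^{-m})$ by (16).

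Two splittings of one filtration differ by a map which strictly lowers $a$. Along the segment between them, (16) holds uniformly and $\sigma=O(e^{-m})$.

Let $V'_b$ be a second Jordan--H\"older filtration. By the Zassenhaus lemma there is a permutation $b=b(a)$ such that
\[
(V_a\cap V'_b)/(V_{a-1}\cap V'_{b-1})
\]
maps isomorphically to both $V_a/V_{a-1}$ and $V'_b/V'_{b-1}$. Lift this quotient to a smooth subbundle $V^a\subset V_a\cap V'_b$. The $V^a$ split both filtrations, and $N$ strictly lowers both $a$ and $b(a)$. So (16) holds uniformly on the path
\[
\bigoplus e^{2m((1-u)a+ub(a))}k_a,\qquad u\in I.
\]
On this path $[\sigma,\psi]=O(me^{-m})$, as required.

Tensoring with a flat metric $h_\U$ multiplies all the forms by the rank of $\U$. So the metrics $h_m\otimes h_\U$ define the required primitive.

If $X$ is K\"ahler, then $K(k_a)$ is a scalar function of mean zero, and a conformal change makes it vanish. By (16), $K(h_m\otimes h_\U)=O(e^{-m})$. A fixed metric $k$ on $V\otimes\U$ is $(h_m\otimes h_\U)e^{2\sigma_m}$ with $\|\sigma_m\|=O(m)$. The inequality in (13) holds for any two metrics, and gives $E(h_m\otimes h_\U)\le E(k)+O(me^{-m})$. So the sequence is minimizing, and $R$ is bounded on it by (16).
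\end{proof}

\begin{proof}[Proof of Theorem 4.2]
(1) Propositions 4.4, 4.7 and 4.8 provide primitives $\Psi_j$, $j\ge1$, in cases (a), (b) and (c). In case (d) only $\Psi_1$ is needed, for reasons of degree, and Proposition 4.7 provides it for every bundle. Define $\Phi_0$ by $\varphi$ as in 3.4, and put
\[
\Phi_j(h,k)=\Psi_j(h)-\Psi_j(k),\qquad j\ge1 .
\]
Then Theorem 3.5 applies.

The involution $\dagger$ preserves $E$ and $R$. So in the presence of a flat Hermitian form the primitive of Proposition 4.7 satisfies $\Psi_j(h^\dagger)=-\Psi_j(h)$, and it is that of Proposition 4.4. Together with Proposition 4.8, this shows that the constructions agree on a K\"ahler manifold.

(2) In terms of the Chern roots $x_i$ of $T^{1,0}X$,
\[
\sum_pz^p\ch(\Lambda^{p,0}T^*X)=\prod_{i=1}^n(1+ze^{-x_i}).
\]
This is an identity of invariant polynomials, so it holds for the forms on $I\times X$. Differentiate at $z=-1$. By (5), the form $\alpha=\sum(-1)^pp\,\alpha^p$ has no components of degree less than $2n-2$. Hence only $\beta_0$ and $\beta_1$ contribute to $\int_{I\times X}\alpha\wedge\beta$. The components $\Phi_0$ and $\Phi_1$ are defined for arbitrary bundles by $\varphi$ and Proposition 4.7. Form (9) with $\Phi_0+\Phi_1$, and take the product over $p$ with exponents $(-1)^pp$. The proof of Theorem 3.5 shows that this product is independent of the metrics.
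\end{proof}

\section*{\S 5. Calculations}

We make the invariant explicit on Riemann surfaces, and show there that the correction in (9) is necessary and cannot be made local.

\subsection*{5.1. The local term on a Riemann surface}
Let $n=1$. Then $P^L_g=P_g$, so only the triangle $(P_0,P_2,P_3)$ contributes to $L^p$. Its vertices are the twists of $P_g$ by $\nabla+2x\theta+2y\theta^*$ with $(x,y)=(1,0),(0,0),(1,1)$. Its signed area is $-\frac12$. Proposition 2.4 gives
\[
\kappa=-\frac2\pi\,dx\wedge dy\int_Xi\Tr(\theta\wedge\theta^*)=-\frac{E(h)}\pi\,dx\wedge dy .
\]
Hence $L^p(g,h)=E(h)/4\pi$. Let $h_m$ and $k_m$ be minimizing sequences on $\E$ and $\F$. Then $\int_X\Psi_1\to0$ along both, and
\[
\rho^p_\varphi=e^{(\inf E_\E-\inf E_\F)/4\pi}\lim_{m\to\infty}
e^{\int_X\Phi_0(h_m,k_m)\alpha^p(g)}\,\rho^p_\E(g,h_m)\otimes\rho^p_\F(g,k_m)^{-1}.
\]
In particular the limit exists, whether or not the bundles have harmonic metrics.

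\subsection*{5.2. A counterexample to Theorems 6.8 and 6.12 of \cite{CFM}}
Let $\E=\F$ be the trivial flat bundle $\C^2$ on a Riemann surface, and let $\varphi$ be the identity. Let $h_u=\operatorname{diag}(e^{uf},e^{-uf})$, where $f$ is a nonconstant real function. All the $h_u$ define the same section of $\det\E$. We have $\beta=0$ on $I\times X$ and $E(h_1)=\frac12\int|df|^2$. So (6) and 5.1 give
\[
\rho^0_\E(g,h_1)=\exp\Big(-\frac1{8\pi}\int_X|df|^2\Big)\,\rho^0_\E(g,h_0)\ne\rho^0_\E(g,h_0).
\]

This can be checked without Theorem 3.2. The local index density of $\db$ on the trivial line bundle with metric $e^{\pm uf}$ is $\frac12c_1(X,g)\mp\frac{iu}{2\pi}\partial\db f$. So (1) gives
\[
\frac d{du}\log\rho^0_\E=\frac u{2\pi}\int_Xf\,i\partial\db f=-\frac u{4\pi}\int_X|df|^2 ,
\]
which integrates to the same value. The discrepancy originates in \cite[Theorem 6.6]{CFM}, whose local index density omits the curvature $\db(h^{-1}\partial h)$ of the Chern connection. This curvature need not vanish on a flat bundle.

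One might hope to restore those theorems by a local factor alone. Consider closed oriented surfaces with a Riemannian metric $g$, which determines the complex structure, and flat $SL_2(\C)$-bundles $V$ with a unimodular metric $h$. Call a real functional $N(g,h)=\int_X\nu(g,h)$ {\it local} if the $2$-form $\nu$ is given, in all oriented coordinates and flat unimodular frames, by one smooth function of finite jets of $g$ and $h$.

\begin{stmt}{5.3. Theorem}
Let $p=0$ or $1$. There is no local functional $N$ such that $e^{N(g,h)}\rho^p_V(g,h)$ is independent of the unimodular metric $h$ for all such $X$, $g$ and $V$.
\end{stmt}

\begin{proof}
Suppose that $N$ exists. Then $N'=N-E/4\pi$ is local. By (6) and 5.1,
\[
N'(g,h_1)-N'(g,h_0)=\int_X\tb_1(h_0,h_1).\tag{17}
\]
Let $N''(g,h)$ be $N'(g,h)$ minus the value of $N'$ for $g$ and the trivial bundle with its constant metric. The right side of (17) does not involve $g$. So the derivative of $N''$ with respect to $g$ is independent of $h$. For a variation of $g$ supported in a small disc we may take $h$ flat near the disc, and the derivative is then zero by locality. By a partition of unity, $N''$ is independent of $g$. It is therefore an invariant of $(X,V,h)$ under orientation preserving diffeomorphisms.

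Let $Y$ be a closed oriented hyperbolic $3$-manifold which fibres over the circle \cite{J}. Its holonomy lifts to $SL_2(\C)$. The developing map to $SL_2(\C)/SU(2)$ is a unimodular metric on the associated flat bundle. For this metric $\psi$ maps each tangent space isomorphically onto the traceless self-adjoint endomorphisms. Hence $\beta_1$ is a nonzero constant multiple of the volume form.

Cut $Y$ along a fibre $X$. We get a path $h_u$ on a flat bundle $V$ over $X$ such that $(X,V,h_0)$ and $(X,V,h_1)$ are isomorphic through the monodromy. Then (17) gives $0=\int_Y\beta_1$, a contradiction.
\end{proof}

\subsection*{5.4. Remark}
Theorems 3.2 and 3.5 hold on every compact complex manifold, but Theorem 4.2 does not settle whether $\varphi$ alone always determines an invariant. For example, it does not cover all finite dimensional flat bundles on almost K\"ahler manifolds of dimension at least four. Nor does it cover individual values of $p$ for all flat Hilbertian bundles on K\"ahler manifolds of dimension at least two.

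The isomorphism (8) shows what a general answer would involve. Let $f$ be a biholomorphism of $X$ covered by a flat automorphism of $\E$, and let $X_f$ be its mapping torus. Then $f$ acts on $\det H^{p,*}(X,\E)\otimes\det H^{p,*}(X,\C)^{-r}$ by $\exp(\pm\int_{X_f}\alpha^p\wedge\beta)$. A definition of $\rho^p_\varphi$ for all data, invariant under isomorphisms, would force these characteristic numbers to vanish whenever the flat bundle $\det\E$ is trivial on $X_f$. We have neither a proof of this vanishing nor a counterexample.

\end{document}
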